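\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf The Query Complexity of Feasible EF1 Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible goods among $n$ agents with additive valuations, where each agent has a downward-closed family of feasible bundles and leftover goods form a charity. Lim and Teh recently showed that feasible envy-freeness up to one good (FEF1) can be attained with $O(n^2m^2)$ queries to optimization oracles of relative error $1/(2m)$. They asked whether fewer updates suffice and left the tolerable error undetermined. We settle both matters for every fixed $n\ge 2$. If the oracles lose at most a $1-\eps$ fraction of one good, then $O(n^3m/\eps)$ queries suffice, while $\Omega(m/\eps)$ queries are necessary, even with randomization, for all $\eps$ down to $2^{-\Theta(m)}$. In particular, the query complexity is $\Theta(m)$ both for the oracles of Lim and Teh and for exact oracles. Furthermore, a relative error of $\delta$ permits polynomially many queries if and only if $1/\delta\ge m-O(1)$. Under generalized assignment constraints, our algorithm runs in $O(n^2m^2\min\{n,m\}\log m)$ time, whereas the best previous bound was $\widetilde O(n^2m^4)$.
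\end{abstract}

\section{Introduction}

When indivisible goods are divided, the recipients are often limited in what they can take. A laboratory can only run the instruments that its power supply supports, and a relief center can only accept the supplies that it can store. \emph{Generalized assignment constraints} model such limits by giving each agent a budget and her own size for each good \citep{barman2023gap}. More generally, each agent may have any \emph{hereditary} family of feasible bundles, that is, one that is closed under taking subsets. Goods that nobody receives make up the \emph{charity}. An allocation is \emph{feasibly envy-free up to one good (FEF1)} if no agent prefers a feasible subset of another bundle, or of the charity, to her own bundle once the best good of that subset has been deleted \citep{wu2021budget}.

The efficient computation of such allocations is a recent development. \citet{hu2026ef1} achieved it when all agents agree on the sizes. \citet[Theorem~3.1]{lim2026fef1} proved a general theorem for hereditary constraints: if each agent has an oracle that finds a feasible subset of any given set whose value is optimal up to a relative error of $1/(2m)$, then $O(nm^2)$ bundle updates and $O(n^2m^2)$ queries produce an FEF1 allocation. Here, $n$ and $m$ are the numbers of agents and goods. They also showed that the update rule used in both papers can take $\Omega(m^2)$ steps for a single agent, and that an error of $c/m$ with $c>2$ forces exponentially many queries. Among their open questions are whether the number of updates can be lowered, and where between $1/(2m)$ and $2/m$ the tolerable error lies.

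In this paper, we determine how many queries are needed, and how accurate they have to be, for any fixed number of agents.

\subsection{Our Results}

Since FEF1 forgives one good, we measure the error of an oracle in goods. An oracle has \emph{margin} $\eps\in[0,1]$ if its answer falls short of each competing feasible set by at most a $1-\eps$ fraction of the best good in that set. Exact oracles have margin $1$, and the oracles of \citet{lim2026fef1} have margin $1/2$ (Proposition~\ref{prop:margin}). We write $\nu:=\min\{n,m\}$.

In Section~\ref{sec:algorithm}, we compute an FEF1 allocation with $O(n^2\nu m/\eps)$ queries to oracles with margin $\eps>0$ (Theorem~\ref{thm:main}). The quadratic dependence on $m$ in earlier work has two causes. The first is that progress is measured multiplicatively; we measure it by the prefix sums of an agent's sorted values, of which there are only $m$. The second and more serious cause is the \emph{repair}, in which a contested set is handed out with one good deleted, possibly at a tiny gain to its recipient. In our algorithm, the recipient retains a claim on the deleted good, even if this good later goes to someone else. The claims form a forest, so any one of them can be honored by shifting goods along a path. This yields substantial progress after at most $\nu+1$ rounds. For generalized assignment constraints, a constant margin is attainable in $O(m\log m)$ time, which gives a running time of $O(n^2\nu m^2\log m)$ (Corollary~\ref{cor:gap}). The theorem of \citet{lim2026fef1} also guarantees approximate envy-freeness up to any good, and we can retain this guarantee with a number of queries that is still linear in $m$ (Theorem~\ref{thm:fefx}).

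In Section~\ref{sec:lower}, we prove matching lower bounds for randomized algorithms. Two agents already require $\Omega(m/\eps)$ queries, for every $\eps\ge 2^{-cm}$, where $c>0$ is an absolute constant (Theorem~\ref{thm:lower}). The query complexity is therefore $\Theta(m/\eps)$ for each fixed $n\ge2$. At margin zero, one query solves the problem for one agent, but two agents need exponentially many. Finally, we locate the tolerable relative error $\delta$: polynomially many queries suffice when $m-1/\delta$ is bounded above (Corollary~\ref{cor:accuracy}), and do not suffice otherwise (Theorem~\ref{thm:accuracy}). For $\delta=c/m$, the problem is thus tractable exactly when $c\le 1$.

Table~\ref{tab:results} compares these results with earlier ones. We do not determine the optimal dependence on $n$. Our query bound for FEF1 is never worse than $O(n^2m^2)$ and is better when $n=o(m)$, whereas the bound of Theorem~\ref{thm:fefx} is better when $n=o(\sqrt m)$.

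\begin{table}[t]
\caption{Computing FEF1 allocations, where $\nu=\min\{n,m\}$. The previous bounds are those of \citet{lim2026fef1}. For common sizes, \citet{hu2026ef1} also obtain $O(n^2m^2)$ oracle calls and $\widetilde O(n^2m^4)$ time.}
\label{tab:results}
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}X l l l@{}}
\toprule
Quantity & Previous & New & Reference\\
\midrule
Queries, error $1/(2m)$ & $O(n^2m^2)$ & $O(n^2\nu m)$ & Cor.~\ref{cor:accuracy}\\
The same, with approximate FEFx & $O(n^2m^2)$ & $O(n^4m)$ & Thm.~\ref{thm:fefx}\\
Queries, margin $\eps\ge2^{-cm}$, fixed $n\ge2$ & --- & $\Theta(m/\eps)$ & Thms.~\ref{thm:main}, \ref{thm:lower}\\
Tolerable error, $n\ge 2$ & Between $1/(2m)$ and $2/m$ & $1/(m-O(1))$ & Cor.~\ref{cor:accuracy}, Thm.~\ref{thm:accuracy}\\
Time, generalized assignment & $\widetilde O(n^2m^4)$ & $O(n^2\nu m^2\log m)$ & Cor.~\ref{cor:gap}\\
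\bottomrule
\end{tabularx}
\end{center}
\end{table}

\subsection{Related Work}

Fairness under budgets was first studied by \citet{wu2021budget}. \citet{barman2023gap} allowed agent-specific sizes and obtained a notion stronger than FEF1 in pseudo-polynomial time, building on the minimal envied subsets of \citet{chaudhury2021charity}. The works closest to ours are those of \citet{lim2026fef1} and \citet{hu2026ef1}; we refer to the revised version of the latter, whose algorithm is strongly polynomial. We take from these two papers the scheme of drawing a set from the charity and shrinking it in a single pass over the agents, as well as the doubling argument in the proof of Theorem~\ref{thm:fefx}. Repairs also appear in the work of \citet{akrami2026share}. Our way of passing claims between agents is related to envy-cycle elimination \citep{lipton2004approximately}, and orienting a forest so that each agent loses at most one good is a familiar rounding device \citep{lenstra1990approximation,bezakova2005allocating}.

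Query complexity in fair division usually concerns unknown valuations. Without constraints, \citet{oh2021queries} found EF1 allocations for up to three additive agents with logarithmically many queries, and \citet{lin2026comparison} recently obtained a logarithmic dependence on $m$ for more agents. In our model the valuations are known and the constraints are not. Hiding a random path is a standard method for proving lower bounds on local search \citep{aldous1983minimization,aaronson2006lower}. Local search underlies the lower bound of \citet{plaut2020almost} for envy-freeness up to any good, and \citet{mackenzie2026cake} used hidden paths for connected cake cutting. The idea of planting a feasible set that an approximate oracle can ignore is due to \citet[Theorem~4.7]{lim2026fef1}.

\section{Preliminaries}
\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m\ge2$ goods. Agent $i$ has an explicitly given nonnegative additive valuation $v_i$ and a nonempty hereditary family $\F_i\subseteq2^M$ of \emph{feasible} sets. In the case of generalized assignment constraints, $\F_i=\{S:\sum_{g\in S}s_i(g)\le B_i\}$ for given sizes $s_i(g)>0$ and a budget $B_i\ge0$. For $Y,D\subseteq M$, we let
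\[
\mu_i(Y):=\max_{g\in Y}v_i(g),\qquad f_i(Y):=v_i(Y)-\mu_i(Y),\qquad \OPT_i(D):=\max\{v_i(S):S\subseteq D,\ S\in\F_i\},
\]
where $\mu_i(\varnothing):=0$. An \emph{allocation} consists of pairwise disjoint bundles $A_i\in\F_i$. We always write $C$ for the \emph{charity}, the set of goods that lie in no bundle. The \emph{targets} of agent $i$ are $C$ and the bundles $A_j$ with $j\ne i$.

\begin{definition}[FEF1 and FEFx]
An allocation is \emph{FEF1} if $v_i(A_i)\ge f_i(Y)$ whenever $Y\in\F_i$ is a subset of a target of $i$. It is \emph{$\gamma$-FEFx} if $v_i(A_i)\ge\gamma\, v_i(Y)$ whenever $Y\in\F_i$ is a proper subset of a target of $i$.
\end{definition}

An algorithm accesses $\F_i$ through two kinds of \emph{queries}. A \emph{membership query} asks whether a given set is in $\F_i$. An \emph{optimization query} on $D\subseteq M$ is answered by an oracle with a set $K_i(D)\subseteq D$ that belongs to $\F_i$. The oracles are part of the instance. An oracle is \emph{$\alpha$-approximate} if $v_i(K_i(D))\ge\alpha\OPT_i(D)$ for all $D$.

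\begin{definition}[Margin]
For $\eps\in[0,1]$, the oracle of agent $i$ has \emph{margin $\eps$} if
\[
v_i(K_i(D))\ \ge\ f_i(Y)+\eps\,\mu_i(Y)\qquad\text{for all }Y\subseteq D\subseteq M\text{ with }Y\in\F_i.
\]
\end{definition}

An oracle with margin $\eps$ also has every smaller margin. Relative errors translate into margins as follows.

\begin{proposition}
\label{prop:margin}
If the oracle of agent $i$ is $(1-\delta)$-approximate, then $v_i(K_i(D))\ge f_i(Y)+(1-\delta|Y|)\,\mu_i(Y)$ for every feasible $Y\subseteq D$. In particular, if $\delta\le1/m$, it has margin $1-\delta m$.
\end{proposition}

\begin{proof}
We have $v_i(K_i(D))\ge v_i(Y)-\delta v_i(Y)\ge v_i(Y)-\delta|Y|\,\mu_i(Y)$.
\end{proof}

Running times count arithmetic operations. An algorithm is \emph{strongly polynomial} if this count is polynomial in $n$ and $m$ and all intermediate numbers have polynomial encoding length.

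\section{Computing FEF1 Allocations}
\label{sec:algorithm}

This section is devoted to the following theorem and its consequences.

\begin{theorem}
\label{thm:main}
Suppose that all oracles have margin $\eps\in(0,1]$. Then Algorithm~\ref{alg:main} returns an FEF1 allocation within
\[
J:=(\nu+1)\bigl(nm\lceil1/\eps\rceil+1\bigr)
\]
rounds, each of which makes at most $2n$ optimization queries and $2n$ membership queries. The total number of queries is thus $O(n^2\nu m/\eps)$, and all other work takes $O(nmJ)$ time.
\end{theorem}

\begin{corollary}
\label{cor:accuracy}
Suppose that all oracles are $(1-\delta)$-approximate. If $\delta\le c/m$ for a constant $c<1$, then an FEF1 allocation can be computed with $O(n^2\nu m)$ queries. If $\delta\le1/(m-t)$ for a fixed integer $t\ge0$, then one can be computed with polynomially many queries and in polynomial time.
\end{corollary}

\begin{corollary}
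\label{cor:gap}
Under generalized assignment constraints, there is a strongly polynomial algorithm that finds an FEF1 allocation in $O(n^2\nu m^2\log m)$ time.
\end{corollary}

The proofs are completed in Section~\ref{sec:proofs}.

\subsection{The Algorithm}

Along with her bundle, each agent $i$ has a \emph{guarantee} $y_i$, which is a lower bound on her utility that never decreases. Her utility itself may go down. Let $w_1\le\dots\le w_m$ be her values for the goods, and let $S_j:=w_1+\dots+w_j$ and $S_0:=0$. Define her \emph{step size} at $y\ge0$ by
\[
\omega_i(y):=w_j\quad\text{if }S_{j-1}\le y<S_j,\qquad\qquad \omega_i(y):=\infty\quad\text{if }y\ge S_m.
\]
Note that $\omega_i(y)>0$. We say that agent $i$
\begin{itemize}
\item \emph{objects to} a set $T$ if $T\in\F_i$ and $f_i(T)>y_i$;
\item \emph{desires} a set $T$ if $T\in\F_i$ and $v_i(T)\ge y_i+\eps\,\omega_i(y_i)$.
\end{itemize}

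Each round draws a desired set $T$ from the charity and shrinks it until nobody objects to a proper subset of it. If nobody objects to $T$ itself, then $T$ goes to an agent who desires it. Otherwise, $T$ becomes a \emph{claim}. We fix an arbitrary \emph{spare good} $p(T)\in T$ and call $T\setminus\{p(T)\}$ the \emph{core} of the claim. The algorithm keeps a set $X$ of \emph{active} agents, each of whom holds one claim $T_i$. It uses two operations.

\begin{description}
\item[\textnormal{\textsc{Assign}$(i,T)$.}] Set $T_i\gets T$, $A_i\gets T\setminus\{p(T)\}$, and $y_i\gets f_i(T)$. The previous bundle of $i$ is released.
\item[\textnormal{\textsc{Promote}$(i)$.}] Let $i_0:=i$. For $s=0,1,\dots$, let $p_s:=p(T_{i_s})$, and if $p_s\notin C$, let $i_{s+1}$ be the agent whose bundle contains $p_s$. Stop at the first index $q$ with $p_q\in C$. For all $s\le q$ simultaneously, move $p_s$ to the bundle of $i_s$. Set $y_i\gets v_i(T_i)$.
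\end{description}

For example, suppose that agent $1$ holds the claim $\{g_1,g_2,g_3\}$ with spare good $g_3$, and that agent $2$ later obtains the claim $\{g_3,g_4,g_5\}$ with spare good $g_5$. Their bundles are $\{g_1,g_2\}$ and $\{g_3,g_4\}$. Promoting agent $1$ changes them to $\{g_1,g_2,g_3\}$ and $\{g_4,g_5\}$. Agent $2$ may be worse off, but her guarantee is still met, since it allowed for the loss of any one good of her claim.

A new claim is assigned to an agent who objects to it. If she already holds a claim, she passes her old claim on to one of its objectors, and so forth. The passing ends when it reaches an inactive agent, who becomes active, or an active agent whose own claim has no objector, who is promoted. We divide the execution into \emph{phases}: a phase ends with each direct update or promotion, at which point all claims are forgotten, and the last phase ends when the algorithm returns.

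\begin{algorithm}[t]
\caption{FEF1 via claims}
\label{alg:main}
\begin{algorithmic}[1]
\State $X\gets\varnothing$; $A_i\gets\varnothing$ and $y_i\gets0$ for all $i\in N$
\Loop \Comment{one round}
  \State \textbf{if} no agent $i$ desires $K_i(C)$ \textbf{then return} $(A_1,\dots,A_n)$
  \State $k\gets$ an agent who desires $K_k(C)$, and $T\gets K_k(C)$
  \For{$i=1,\dots,n$} \Comment{shrinking}
    \State \textbf{if} $T\notin\F_i$ and $i$ desires $K_i(T)$ \textbf{then} $T\gets K_i(T)$ and $k\gets i$
    \While{$T\in\F_i$ and $i$ desires $T\setminus\{h\}$, where $h\in\arg\min_{g\in T}v_i(g)$}
      \State $T\gets T\setminus\{h\}$ and $k\gets i$
    \EndWhile
  \EndFor
  \If{no agent objects to $T$} \label{line:test}
    \State $A_k\gets T$, $y_k\gets v_k(T)$, and $X\gets\varnothing$ \Comment{direct update}
  \Else
    \State fix $p(T)\in T$, and let $i$ be an agent who objects to $T$
    \While{$i\in X$ and some agent objects to $T_i$} \label{line:pass} \Comment{passing}
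      \State $T'\gets T_i$, \textsc{Assign}$(i,T)$, and $T\gets T'$
      \State $i\gets$ an agent who objects to $T$ \label{line:next}
    \EndWhile
    \If{$i\in X$}
      \State \textsc{Promote}$(i)$ and $X\gets\varnothing$ \Comment{promotion}
    \Else
      \State \textsc{Assign}$(i,T)$ and $X\gets X\cup\{i\}$ \Comment{activation}
    \EndIf
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

Since a claim is only assigned to an objector, every active agent $i$ satisfies
\begin{equation}
\label{eq:active}
T_i\in\F_i\qquad\text{and}\qquad y_i=f_i(T_i)>0.
\end{equation}
We first relate objections to desires.

\begin{lemma}
\label{lem:desire}
If agent $i$ objects to a set $Y\subseteq D$, then she desires both $Y$ and $K_i(D)$. Moreover, every active agent desires her own claim.
\end{lemma}

\begin{proof}
Suppose that $v_i(Y)>y_i$, and let $j$ be the index with $S_{j-1}\le y_i<S_j$. Then $Y$ is not contained in the first $j-1$ goods of the sorted order, so $\mu_i(Y)\ge w_j=\omega_i(y_i)$. If $i$ objects to $Y$, it follows that both $v_i(Y)$ and $v_i(K_i(D))$ are at least $f_i(Y)+\eps\mu_i(Y)>y_i+\eps\omega_i(y_i)$. If $i$ is active, then~\eqref{eq:active} gives $\mu_i(T_i)>0$ and hence $v_i(T_i)>y_i$, so $v_i(T_i)=y_i+\mu_i(T_i)\ge y_i+\omega_i(y_i)$.
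\end{proof}

The next lemma is the counterpart of Lemma~3.3 of \citet{lim2026fef1}. We call the set $T$ tested in line~\ref{line:test} the \emph{candidate} of the round.

\begin{lemma}
\label{lem:candidate}
The candidate is a subset of the charity, agent $k$ desires it, and no agent objects to any of its proper subsets.
\end{lemma}

\begin{proof}
Each change during the shrinking replaces $T$ by a subset that the new agent $k$ desires. In particular, $T$ stays nonempty. Let $U$ be the set $T$ at the end of the turn of agent $i$. If $U\in\F_i$, then $i$ does not desire her most valuable proper subset of $U$, so she desires no proper subset of $U$. If $U\notin\F_i$, then nothing changed in her turn, so she does not desire $K_i(U)$. In both cases, she objects to no proper subset of $U$, by Lemma~\ref{lem:desire}. The candidate is contained in $U$.
\end{proof}

Guarantees change in two ways: \textsc{Assign} raises the guarantee of an objector, and a direct update or promotion sets a guarantee to the value of a desired set. Guarantees therefore never decrease, and \emph{an agent who does not object to a set never objects to it later}.

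\begin{lemma}
\label{lem:passing}
The agent in line~\ref{line:next} always exists. Within a phase, no claim is assigned to the same agent twice, so the loop in line~\ref{line:pass} terminates.
\end{lemma}

\begin{proof}
When the loop body is entered, some agent objects to $T_i$. By~\eqref{eq:active}, this agent is not $i$, so her guarantee is unchanged by \textsc{Assign}$(i,T)$, and she still objects in line~\ref{line:next}. After \textsc{Assign}$(i,T)$, we have $y_i=f_i(T)$, so $i$ never objects to $T$ again.
\end{proof}

The following lemma shows that the claims of a phase are arranged in a forest.

\begin{lemma}
\label{lem:forest}
At any time in a phase before its final update, the following hold for the claims created so far in this phase.
\begin{enumerate}
\item[(i)] Their cores are pairwise disjoint, and are disjoint from the bundles of the inactive agents.
\item[(ii)] If the spare good of a claim $T$ lies in $A_j$, then $j$ is active and $T_j$ was created after $T$.
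\end{enumerate}
\end{lemma}

\begin{proof}
A round that does not end the phase creates one claim, redistributes the claims, and activates one agent. Hence, at the start of each round, the active agents hold precisely the earlier claims of the phase, one each, and their bundles are the cores of these claims. A new claim $T$ lies in the charity. It therefore avoids all earlier cores, as well as the bundles of all agents who are inactive at that moment. An agent who is inactive later in the phase was inactive at that moment too, and her bundle has not changed. This proves~(i). It also shows that $p(T)$ lies neither in the bundle of an inactive agent nor in an earlier core. Since $p(T)$ is not in the core of $T$, we obtain~(ii).
\end{proof}

\begin{lemma}
\label{lem:fair}
Promotions are well defined, and after every round the following hold.
\begin{enumerate}
\item[(i)] The bundles form an allocation, and each nonempty bundle is a subset of some past candidate.
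\item[(ii)] No agent objects to any subset of any bundle.
\item[(iii)] We have $v_i(A_i)\ge y_i$ for every agent $i$.
\end{enumerate}
If the algorithm returns, then its output is FEF1.
\end{lemma}

\begin{proof}
The three statements hold initially, and we check each operation. A direct update gives agent $k$ a feasible subset of the charity of value $y_k$. Nobody objects to this set, nor, by Lemma~\ref{lem:candidate}, to a proper subset of it.

The operation \textsc{Assign}$(i,T)$ keeps the bundles disjoint by Lemma~\ref{lem:forest}(i), as no two agents hold the same claim. The new bundle is $T\in\F_i$ with one good removed. It is therefore feasible and worth at least $f_i(T)=y_i$, and Lemma~\ref{lem:candidate} gives~(ii).

Now consider \textsc{Promote}$(i)$. By Lemma~\ref{lem:forest}(ii), the agents $i_0,i_1,\dots$ are active, and their claims were created in this order. They are thus distinct, and the sequence ends at some index $q$. The goods $p_0,\dots,p_q$ are distinct as well, because they lie in $A_{i_1},\dots,A_{i_q},C$, respectively. Moving them keeps the bundles disjoint. Agent $i_0$ ends up with $T_{i_0}$, which is feasible and worth her new guarantee. Nobody objects to this set, since the loop in line~\ref{line:pass} has stopped, and nobody objects to a proper subset of it. For $s\ge1$, agent $i_s$ ends up with $T_{i_s}\setminus\{p_{s-1}\}$, which is her claim with one good removed. As for \textsc{Assign}, this bundle is feasible, meets her guarantee, and satisfies~(ii).

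When the algorithm returns, no agent $i$ desires $K_i(C)$, so by Lemma~\ref{lem:desire} nobody objects to a subset of $C$. Together with (ii) and~(iii), this gives $f_i(Y)\le y_i\le v_i(A_i)$ for every $Y\in\F_i$ contained in a target of $i$.
\end{proof}

\subsection{Bounding the Number of Rounds}

\begin{lemma}
\label{lem:rounds}
Each phase has at most $\nu+1$ rounds, and there are at most $nm\lceil1/\eps\rceil+1$ phases.
\end{lemma}

\begin{proof}
Every round of a phase except the last one activates an agent. By~\eqref{eq:active}, each claim has at least two goods, so the active agents have nonempty disjoint bundles. There are thus at most $\nu$ of them.

Every phase except the last one ends with an agent $i$ receiving a set that she desires, by Lemmas~\ref{lem:desire} and~\ref{lem:candidate}. Her guarantee then rises from some $y<S_m$ to at least $y+\eps\omega_i(y)$. Consider those steps of agent $i$ that start in $[S_{j-1},S_j)$. This interval has length $w_j$, and the starting points are at least $\eps w_j$ apart, so there are at most $\lceil1/\eps\rceil$ such steps. Summing over $j$ and $i$ gives the bound.
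\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Its Corollaries}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:fair} and~\ref{lem:rounds} give correctness and the bound on the number of rounds. A round makes $n$ optimization queries on $C$. The shrinking takes one membership query and at most one optimization query per agent, because oracle answers and their subsets are known to be feasible. With $n$ more membership queries, we record which agents find the candidate feasible, and we store its values $f_i(T)$. No further queries are needed to test objections to it.

Sorting the values takes $O(nm\log m)$ time, which is within $O(nmJ)$. Apart from the passing, a round then takes $O(nm)$ time. A phase with $h\le\nu+1$ rounds has at most $h$ claims and $h$ active agents, so it makes at most $h^2$ assignments by Lemma~\ref{lem:passing}. Each takes $O(n)$ time if claims are passed by reference, for a total of $O(nh^2)=O(nmh)$.
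\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:accuracy}]
For the first statement, the oracles have margin $1-c$ by Proposition~\ref{prop:margin}. For the second, we list for each agent the feasible sets with at least $m-t$ goods, using at most $(m+1)^t$ membership queries. We then answer an optimization query on $D$ with the better of $K_i(D)$ and the best listed subset of $D$. Every unlisted feasible set $Y$ satisfies $1-\delta|Y|\ge1/(m-t)\ge 1/m$. By Proposition~\ref{prop:margin}, the new oracle has margin $1/m$, and Theorem~\ref{thm:main} applies.
\end{proof}

For Corollary~\ref{cor:gap}, we no longer need an approximation scheme for the knapsack problem. The following lemma is proved in Appendix~\ref{app:oracle}.

\begin{lemma}
\label{lem:oracle}
Under generalized assignment constraints, an oracle with margin $1/4$ has a strongly polynomial implementation that takes $O(m\log m)$ time per query.
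\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Theorem~\ref{thm:main} with $\eps=1/4$ gives $O(n^2\nu m)$ queries and $O(n^2\nu m^2)$ further time. Each query takes $O(m\log m)$ time. Outside the oracle, all numbers are sums of input numbers, or such sums plus a quarter of an input value.
\end{proof}

\subsection{Adding Approximate FEFx}

For $(1-\delta)$-approximate oracles with $\delta\le1/(2m)$, the allocation of \citet[Theorem~3.1]{lim2026fef1} is also $(1-\delta)^2$-FEFx, and is found with $O(n^2m/\delta)$ queries. Such oracles have margin $1/2$, so the next theorem reaches the same conclusion with $O(n^4/\delta)$ queries.

\begin{theorem}
\label{thm:fefx}
Suppose that all oracles have margin $\eps>0$ and are $(1-\delta)$-approximate, where $0<\delta\le1/2$. Then an allocation that is FEF1 and $(1-\delta)^2$-FEFx can be computed with $O\bigl(n^2\nu(m/\eps+n/\delta)\bigr)$ queries.
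\end{theorem}

\begin{proof}
Let $\alpha:=1-\delta$. For each agent $i$, let $L_i$ consist of her $n$ most valuable goods among those $g$ with $\{g\}\in\F_i$, or of all such goods if there are fewer. Let $Z_i:=K_i(M\setminus L_i)$ and $z_i:=v_i(Z_i)$. Finding these sets takes $O(nm)$ queries. We make two changes to Algorithm~\ref{alg:main}. First, agent $i$ additionally desires every $T\in\F_i$ with $\alpha v_i(T)>y_i$. Second, her initial guarantee is $y_i^0:=\alpha^2z_i/(2n+1)$. The proofs of Lemmas~\ref{lem:desire}--\ref{lem:fair} still apply, except that Lemma~\ref{lem:fair}(iii) is established only for agents who have received a bundle at some point. We return to the other agents below.

In the proof of Lemma~\ref{lem:candidate}, agent $i$ either desires no proper subset of $U\in\F_i$, or does not desire $K_i(U)$. Either way, her feasible proper subsets of $U$ are worth at most $y_i/\alpha^2$. Likewise, $\OPT_i(C)\le y_i/\alpha^2$ at termination. By Lemma~\ref{lem:fair}(i), the final allocation therefore satisfies
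\begin{equation}
\label{eq:fefx}
v_i(Y)\le y_i/\alpha^2\qquad\text{whenever $Y\in\F_i$ is a proper subset of a bundle or a subset of $C$.}
\end{equation}

Suppose that agent $i$ never receives a bundle, so that $y_i=y_i^0$ at the end. We claim that $z_i=0$. Otherwise, $|L_i|=n$, and no good of $Z_i$ is worth more to her than any good of $L_i$. As there are only $n-1$ other agents, some good of $L_i$ does not form a bundle on its own. By~\eqref{eq:fefx}, this good, and hence each good of $Z_i$, is worth at most $y_i/\alpha^2$. Applying~\eqref{eq:fefx} to $Z_i\cap D$ with one good removed now gives $v_i(Z_i\cap D)\le2y_i/\alpha^2$ for every target $D$. Her $n$ targets cover $M$, so $z_i\le2ny_i^0/\alpha^2<z_i$, a contradiction. Thus $v_i(A_i)\ge y_i$ holds for all agents, and the output is FEF1 and $\alpha^2$-FEFx.

It remains to count the phases that end with a step of the new kind, in which some guarantee $y_i$ rises above $y_i/\alpha$. Let $g_1,\dots,g_h$ be the goods of $L_i$ in nondecreasing order of value, and let $R_j:=z_i/\alpha+v_i(\{g_1,\dots,g_j\})$. Since $\OPT_i(M\setminus L_i)\le R_0$, no feasible set is worth more than $R_h$. A feasible set with value in $(R_{j-1},R_j]$ must contain one of $g_j,\dots,g_h$, so its value is at least $\max\{R_{j-1},v_i(g_j)\}\ge R_j/2$. Every guarantee other than the initial one is the value of a feasible set. Hence, each positive guarantee lies in one of the at most $n$ intervals $[R_j/2,R_j]$ or, if $z_i>0$, in $[y_i^0,R_0]$, where $R_0/y_i^0\le8(2n+1)$. At most $1+(\ln\rho)/\delta$ steps of the new kind start in an interval whose endpoints have ratio $\rho$, and at most one starts at zero. Each agent thus makes $O(n/\delta)$ of them. Counting the other steps as in Lemma~\ref{lem:rounds}, we get $O(n(m/\eps+n/\delta))$ phases, each with $O(n\nu)$ queries.
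\end{proof}

\section{Limits of Tractability}
\label{sec:lower}

We now show that neither the dependence on $m$ and $\eps$ in Theorem~\ref{thm:main} nor the range of errors in Corollary~\ref{cor:accuracy} can be improved. An algorithm \emph{succeeds} on a class of instances if, on each of them, it returns an FEF1 allocation with probability at least $2/3$. We construct instances with two agents. Further agents can be added by letting only the empty set be feasible for them. By averaging over the random choices of the algorithm, it suffices to bound the success probability of deterministic algorithms on a random instance.

\subsection{The Number of Queries}

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that the following holds for all $n\ge2$, all sufficiently large $m$, and all $\eps\in[0,1]$. Every randomized algorithm that succeeds on the instances with margin $\eps$ makes at least $cm\cdot\min\{1/\eps,2^{cm}\}$ queries in the worst case, where $1/0:=\infty$.
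\end{theorem}

The idea is to force the two agents to leapfrog along a long random path of bundles, each slightly better than the one before. The obstacle is that an optimization query on a large set could reveal the end of the path at once. We prevent this by giving each agent a \emph{decoy}, which is better than anything on the path and thus serves as the answer to all such queries. An agent who takes her decoy, however, blocks the path and is envied by the other agent.

\paragraph{The goods.}
Let $b:=\lfloor m/210000\rfloor$, $a:=10^4b$, and $k:=1.9a$. Let $\ell$ be the largest integer in $\{0,\dots,b\}$ with $\theta:=2^{-\ell}\ge\eps$. Define
\[
L:=\Bigl\lfloor\frac{b-4}{2\theta}\Bigr\rfloor\le b2^b,\qquad \lambda_t:=k+4+2\theta t\quad(0\le t\le L),
\]
so that $\lambda_L\le k+b$. There is a set $W$ of $3(k+2)$ goods of value $1$. The other goods are arranged in columns.
\begin{itemize}
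\item There are $3a$ \emph{main} columns, divided into groups $I_0,I_1,I_2$ of $a$ columns each. A main column has four goods, labeled $1$ to $4$. Agent $i\in\{1,2\}$ values the goods in $I_0$ and $I_i$ at $0.24$, and those in $I_{3-i}$ at $1$.
\item There are $0.42a+b$ \emph{key} columns, each with three red and three blue goods of value $1$.
\item There are $\ell$ \emph{tuning} columns. The $j$th one has three goods of value $2^{-j}$.
\item There is one \emph{bonus} column, with three goods of value $1-\theta$.
\end{itemize}
This makes at most $21a\le m$ goods, and we pad the instance with goods that lie in no feasible set. Let $G_i$ be the set of all $8a$ goods in $I_0$ and $I_i$. Let $E_i\subseteq G_{3-i}$ be the set of the $2a$ goods in $I_{3-i}$ with label $1$ or $2$.

A set is \emph{thin} if it consists of goods from distinct columns. A \emph{word} is a set consisting of one good from each main column; it is worth $1.48a$ to both agents. Every thin set is worth less than $1.48a+(0.42a+b)+2=k+b+2$. Since $0.24\cdot5b\ge b+2$ for large $b$, it follows that
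\begin{equation}
\label{eq:full}
\text{a thin set worth more than $k$ to some agent misses fewer than $5b$ of the main and key columns.}
\end{equation}

\paragraph{The random choices.}
Let $P_1$ and $P_2$ be the words in which all labels are $3$ and $4$, respectively. For $3\le t\le L$, the word $P_t$ is obtained by choosing, uniformly and independently in each main column, one of the two goods outside $P_{t-1}\cup P_{t-2}$. Any three consecutive words are thus pairwise disjoint. Independently, each key column receives a uniformly random \emph{secret color}, red or blue.

\paragraph{The constraints.}
The family $\F_i$ consists of the following sets, where values refer to $v_i$:
\begin{itemize}
\item \emph{plain sets}: thin sets of value at most $k$;
\item \emph{reserve sets}: subsets of $W$ with at most $k+2$ goods;
\item \emph{fallback sets}: subsets of $E_i$ with at most $k+4$ goods;
\item \emph{decoy sets}: subsets of $G_i$;
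\item \emph{$t$-sets}, for $1\le t\le L$: thin sets of value at most $\lambda_t$ whose main goods all lie in $P_t$;
\item \emph{secret sets}: sets formed by adding a bonus good to a $t$-set, for some $t$, that has no bonus good and whose key goods all have the secret colors of their columns.
\end{itemize}
This family is hereditary. We call sets of the first five kinds \emph{visible}. The oracle returns a most valuable visible subset of $D$, breaking ties by a fixed order on $2^M$. It has margin $\theta\ge\eps$. Indeed, a feasible set $Y$ that is not visible is a secret set worth more than $k$. By~\eqref{eq:full}, it contains a key good, so $\mu_i(Y)=1$, and deleting its bonus good leaves a visible set of value $f_i(Y)+\theta$.

We use the Chernoff bound in the following form: if $Z$ is a sum of independent indicators with $\mathbb E[Z]\ge z$, then $\Pr[Z\le(1-\xi)z]\le e^{-\xi^2z/2}$ for $0<\xi<1$. Below, $o(1)$ refers to $b\to\infty$ and is uniform in $\eps$.

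\begin{lemma}
\label{lem:mixing}
Let $s\ge2$ and $t\ge s+3$. Conditional on $P_1,\dots,P_s$, the columns of $P_t$ are independent, and each main good lies in $P_t$ with probability at least $1/8$. Moreover, with probability $1-o(1)$,
\begin{equation}
\label{eq:typical}
|P_t\cap E_i|\ge a/5\ \text{ for all $t\ge3$ and $i\in\{1,2\}$},\qquad |P_s\cap P_t|\ge a/5\ \text{ for all $s\ge1$ and $t\ge s+3$}.
\end{equation}
\end{lemma}

\begin{proof}
The columns evolve independently. Suppose that a column has labels $x$ and $y$ in $P_{t-4}$ and $P_{t-3}$, and let $z$ and $z'$ be the other two labels. The eight equally likely continuations are $zxy$, $zxz'$, $zz'x$, $zz'y$, and the four obtained by exchanging $z$ and $z'$. Every label ends at least one of them. Averaging over $P_{s+1},\dots,P_{t-3}$ proves the first statement.

Each quantity in~\eqref{eq:typical} is a sum of independent indicators, one per column, and has mean at least $a/4$. For $t\ge5$, this follows from the first statement. For $t\le4$, note that $P_3$ only has labels $1$ and $2$, while in each column, $P_4$ has label $3$ with probability $1/2$ and a label in $\{1,2\}$ otherwise. Hence, each of the at most $3L^2$ inequalities fails with probability at most $e^{-a/200}=e^{-50b}$, and $3L^2e^{-50b}=o(1)$.
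\end{proof}

For $h\le L$, let $\mathcal V_i^h$ be the family of all plain, reserve, fallback, and decoy sets of agent $i$, together with her $t$-sets for $t\le h$. The next lemma says that a fair allocation must use a secret set or the end of the path.

\begin{lemma}
\label{lem:structure}
If~\eqref{eq:typical} holds, then no allocation with $A_1\in\mathcal V_1^{L-1}$ and $A_2\in\mathcal V_2^{L-1}$ is FEF1.
\end{lemma}

\begin{proof}
Suppose that such an allocation is FEF1, and let $u_i:=v_i(A_i)$. Each bundle has at most $k+2$ goods of $W$, so the charity contains a reserve set with $k+2$ goods. Hence $u_1,u_2\ge k+1$, and neither bundle is plain.

Suppose that $A_i$ is a decoy set, and let $j:=3-i$. Then $|A_i|>k/0.24=8a-a/12$, so $A_i$ misses fewer than $a/12$ goods of $G_i$. It thus contains more than $2a-a/12\ge k+4$ goods of $E_j$, which forces $u_j\ge k+3$. Consequently, $A_j$ is not a reserve set. Moreover, $A_j$ has fewer than $a/12$ goods of $G_i$. It is therefore not a fallback set, since $E_j\subseteq G_i$, and not a $t$-set, by~\eqref{eq:full}. Nor is it a decoy set, since it would then contain all but $a/12$ of the $4a$ goods in $I_0$. This is a contradiction, so neither bundle is a decoy set.

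Next, we find an index $t\in\{1,\dots,L\}$ and an agent $i$ such that
\begin{equation}
\label{eq:next}
P_t\subseteq C\qquad\text{and}\qquad u_i\le\lambda_{t-1}.
\end{equation}
Reserve and fallback sets are worth at most $\lambda_0$ to their holder. By~\eqref{eq:full}, a bundle that is an $s$-set misses fewer than $5b$ goods of $P_s$. There are four cases.
\begin{itemize}
\item If each bundle is a reserve or fallback set, take $t=1$ and either agent.
\item If $A_i$ is a reserve set and the other bundle is an $s$-set with $s\le L-1$, take $t=s+1$.
\item Let $A_i$ be a fallback set and the other bundle an $s$-set. As $u_i>k$, the bundle $A_i$ misses fewer than $a/10$ goods of $E_i$. The bundles are disjoint, so $|P_s\cap E_i|<a/10+5b<a/5$. By~\eqref{eq:typical}, we have $s\le2$. Take $t=3-s$.
\item Let $A_i$ be an $s$-set and the other bundle an $s'$-set, where $s\le s'\le L-1$. Disjointness gives $|P_s\cap P_{s'}|<10b<a/5$, so $s'\in\{s+1,s+2\}$ by~\eqref{eq:typical}. Take $t$ to be the other element of $\{s+1,s+2\}$. Then $t\le L$ and $u_i\le\lambda_s\le\lambda_{t-1}$.
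\end{itemize}
In each case, $P_t$ avoids both bundles, which proves~\eqref{eq:next}.

Each bundle has at most one good from each key, tuning, or bonus column. The charity therefore contains a good of the secret color from every key column, a good from every tuning column, and a bonus good. The number $\lambda_t-1.48a$ is a multiple of $\theta$ between $0$ and $0.42a+b$. We can thus extend $P_t$ by such key and tuning goods to a $t$-set of value exactly $\lambda_t$. Adding the bonus good gives a secret set $Y\subseteq C$ with
\[
f_i(Y)=\lambda_t+(1-\theta)-1=\lambda_t-\theta>\lambda_{t-1}\ge u_i,
\]
which contradicts FEF1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a deterministic algorithm that stops after at most $Q$ queries, where $2Q+7\le L$. We let it make two additional membership queries, one for each bundle that it returns. In the \emph{simulated run}, the $q$th query, addressed to agent $i$, is answered as if her family were $\mathcal V_i^{2q+2}$, with exact optimization and the same order for ties. Note that $2q+2\le L-1$ for all $q\le Q+2$. The $q$th query of the simulated run is determined by $P_1,\dots,P_{2q}$, and the whole run is independent of the secret colors. We bound the probability that the true answer to this query differs from the simulated one. Let $D$ be the queried set.

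Suppose first that $|G_i\setminus D|\le a/25$. Then the decoy set $D\cap G_i$ is worth at least $0.24(8a-a/25)=k+104b$, which exceeds the value of every $t$-set. An optimization query therefore has the same answer in both cases. So does a membership query, because $D$ is not thin.

Suppose next that $|G_i\setminus D|>a/25$. By Lemma~\ref{lem:mixing}, for each $t\ge2q+3$, the quantity $|P_t\cap(G_i\setminus D)|$ is, conditional on $P_1,\dots,P_{2q}$, a sum of independent indicators with mean at least $a/200=50b$. Except with probability $Le^{-6b}$, it exceeds $25b$ for all these $t$. In that case, every $t$-set inside $D$ with $t\ge2q+3$ is plain by~\eqref{eq:full}, so the visible subsets of $D$ are exactly its subsets in $\mathcal V_i^{2q+2}$. The answers can then differ only for a membership query in which $D$ is a secret set worth more than $k$. By~\eqref{eq:full}, such a set has goods from at least $0.4a$ key columns. The probability that all of them have the secret colors is at most $2^{-0.4a}$.

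By the union bound, some answer differs with probability at most $(Q+2)(Le^{-6b}+2^{-0.4a})$. This is $o(1)$, since $Q+2\le L\le b2^b$. If no answer differs, then the true run equals the simulated run, and each returned bundle $A_i$ is infeasible or belongs to $\mathcal V_i^{L-1}$. By Lemmas~\ref{lem:mixing} and~\ref{lem:structure}, the algorithm returns an FEF1 allocation with probability $o(1)$.

A successful algorithm therefore needs more than $(L-7)/2=\Omega(b/\theta)$ queries. The theorem follows because $b=\Omega(m)$ and $1/\theta\ge\min\{1/(2\eps),2^b\}$.
\end{proof}

Two special cases deserve mention. For $\eps=1$, the oracles in the construction are exact, so $\Omega(m)$ queries are needed at every level of accuracy. For $\eps=0$, exponentially many queries are needed, although for a single agent the bundle $K_1(M)$ is already FEF1.

\subsection{The Tolerable Relative Error}

The lower bound of \citet[Theorem~4.7]{lim2026fef1} uses two copies of every good, so that a planted set survives in the charity whatever the agent takes. With a second agent, we can keep the planted set in the charity without any copies, which leads to the exact threshold.

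\begin{theorem}
\label{thm:accuracy}
Let $t$ be an integer with $1\le t\le m-6$, and let $\delta>1/(m-t-4)$. Every randomized algorithm that succeeds on the instances with $(1-\delta)$-approximate oracles makes at least
\[
\frac{2}{3(t+1)}\binom{m-4}{t}-2
\]
queries in the worst case, even for two agents with identical valuations and constraints.
\end{theorem}

\begin{proof}
Let $k:=m-t-4\ge2$, and choose $\zeta\in(0,1)$ with $1+\zeta\le\delta k$. The goods are a set $U$ of $m-4$ goods of value $1$, a good $z$ of value $\zeta$, and three \emph{large} goods of value $k-1+\zeta/2$. Let $H$ be a uniformly random $k$-element subset of $U$. Call a set \emph{visible} if it consists of large goods only, or of at most $k-1$ goods from $U\cup\{z\}$. The feasible sets are the visible sets and the subsets of $H\cup\{z\}$. Call a feasible set \emph{hidden} if it is not visible.

The oracle returns a most valuable visible subset of $D$, with a fixed order for ties, so its answers do not depend on $H$. A hidden set contains at least $k-1$ goods of $U$ and is worth at most $k+\zeta$. Since $k-1\ge(1-\delta)(k+\zeta)$, the oracle is $(1-\delta)$-approximate.

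We claim that every FEF1 allocation has a hidden bundle. Suppose that both bundles are visible. An agent without a large good has utility at most $k-1$, while one of her two targets contains two large goods, which violates FEF1. Hence both bundles consist of large goods, and one of them has exactly one. The charity then contains $H\cup\{z\}$, and $f_i(H\cup\{z\})=k-1+\zeta$ exceeds the value of one large good. This proves the claim.

Any $k-1$ goods of $U$ lie in exactly $t+1$ of the $\binom{m-4}{t}$ possible sets $H$, so a fixed set is hidden with probability at most $(t+1)/\binom{m-4}{t}$. Consider a deterministic algorithm with at most $Q$ queries, and run it as if only the visible sets were feasible. Unless one of its membership queries or one of its two output bundles is hidden, it behaves in the same way on the true instance, and it fails. Its success probability is thus at most $(Q+2)(t+1)/\binom{m-4}{t}$, which gives the bound.
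\end{proof}

If $m-1/\delta$ is unbounded above as $m$ grows, then Theorem~\ref{thm:accuracy} gives a lower bound of $\Omega(m^t)$ for every fixed $t$ and infinitely many $m$. Together with Corollary~\ref{cor:accuracy}, this shows that polynomially many queries suffice if and only if $1/\delta\ge m-O(1)$. For $\delta=c/m$ with a constant $c>1$, we may take $t=\lfloor\xi m\rfloor$ for any constant $0<\xi<1-1/c$, and the bound becomes $2^{\Omega(m)}$.

\section{Conclusion}

We have shown that, for any fixed number $n\ge2$ of agents, computing an FEF1 allocation under hereditary constraints takes $\Theta(m/\eps)$ queries to oracles with margin $\eps\ge2^{-cm}$, and that the largest tolerable relative error is $1/(m-O(1))$. The algorithm departs from earlier ones in that it lets utilities drop, within guarantees, so that a deleted good can later be restored to a bundle.

Two questions remain. The first is the dependence on the number of agents, for which our bounds leave a factor of $O(n^3)$. Our algorithm discards all claims at the end of each phase, and keeping some of them might save a factor of $n$. The second concerns structured constraints. Our lower bounds use general hereditary families, so they leave open whether FEF1 allocations under generalized assignment constraints can be found in time nearly linear in $m$.

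\appendix

\section{A Knapsack Oracle with Constant Margin}
\label{app:oracle}

We use the following known result: a linear program with $m$ variables in $[0,1]$ and a fixed number of other constraints can be solved by a strongly polynomial algorithm in $O(m)$ time \citep{zemel1984linear,megiddo1993linear}. We may assume that the solution is a vertex, since standard elimination turns an optimal solution into an optimal vertex in $O(m)$ further time. The rounding below follows that of \citet{caprara2000cardinality} for the knapsack problem with a cardinality constraint.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Fix an agent and omit her index. Remove from $D$ all goods of value zero and all goods of size greater than $B$. If nothing remains, return the empty set. Otherwise, let $V$ be the largest value of a remaining good.

For $\Delta>0$, let $D_\Delta$ be the set of remaining goods of value at most $\Delta$. Call such a good \emph{large} if its value exceeds $\Delta/2$, and \emph{small} otherwise. We first find, in $O(m)$ time, a feasible subset of $D_\Delta$ of value at least $\OPT(D_\Delta)-\Delta/2$. For real $\ell$, let
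\[
\phi(\ell):=\max\Bigl\{\sum_{g\in D_\Delta}v(g)x_g\ :\ x\in[0,1]^{D_\Delta},\ \sum_{g\in D_\Delta}s(g)x_g\le B,\ \sum_{g\text{ large}}x_g=\ell\Bigr\},
\]
with $\phi(\ell):=-\infty$ if the program is infeasible. The function $\phi$ is concave, and solving the program without its last constraint yields a maximizer $\ell^*$. The maximum of $\phi$ over the integers, which is at least $\OPT(D_\Delta)$, is therefore attained at $\lfloor\ell^*\rfloor$ or $\lceil\ell^*\rceil$. Let $x$ be an optimal vertex for the better of these two integers.

The coefficient vectors of the fractional coordinates of $x$ in the two constraints are linearly independent. These vectors are $(s(g),1)$ for large goods and $(s(g),0)$ for small goods. Hence at most two goods are fractional, and at most one of them is small. As $\ell$ is an integer, the number of fractional large goods is not one. If $x$ is not integral, there are thus two possibilities. If the only fractional good is small, we drop it. If the fractional goods are two large goods, then their coordinates sum to $1$, and we keep the one of smaller size and drop the other. In both cases, the resulting set is feasible and we lose at most $\Delta/2$.

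The oracle does this for $\Delta=(2/3)^qV$ with $q=0,1,\dots,\lceil\log_{3/2}m\rceil$. It returns the best among the resulting sets and a single good of value $V$, which takes $O(m\log m)$ time. Let $Y\subseteq D$ be feasible; we may ignore its goods of value zero. If $\mu(Y)\le V/m$, then $v(Y)\le V$, so the answer is worth at least $v(Y)$. Otherwise, one of the chosen values of $\Delta$ satisfies $2\Delta/3<\mu(Y)\le\Delta$. Then $Y\subseteq D_\Delta$, and the answer is worth at least
\[
v(Y)-\Delta/2\ \ge\ v(Y)-\tfrac34\,\mu(Y)\ =\ f(Y)+\tfrac14\,\mu(Y).\qedhere
\]
\end{proof}

\end{document}
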